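\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Soul}{\Sigma}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\RN}{R^\nabla}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Good vectors for the extension of Wilking's metric to $S^2\times\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tapp extended Wilking's almost positively curved metric on $S^2\times S^3$ to a nonnegatively curved metric on $S^2\times\R^4$ and determined its geometry at the soul. We give a short proof of his theorem. The vectors at which the soul inequality is strict are read off from O'Neill's inequality, with no computation of the curvature of the fibers. We also reprove, in every rank, his rigidity theorem for connection metrics on vector bundles over $S^2$.
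\end{abstract}

\maketitle

\section{Introduction and Background}

Wilking constructed a metric on $S^2\times S^3$ with positive curvature almost everywhere~\cite{W}. In~\cite{T3}, Tapp realized it as a distance sphere about the soul of a nonnegatively curved $S^2\times\R^4$, and showed that its points of positive curvature can be recognized from data at the soul. We begin by recalling how.

Let $M$ be complete, noncompact and nonnegatively curved. By~\cite{CG}, it has a soul $\Soul$, which is a closed totally geodesic submanifold whose normal bundle $\nu(\Soul)$ is diffeomorphic to $M$. For us, $\Soul$ will be an oriented surface, with Gauss curvature $k_\Soul$. Let $\nabla$ be the normal connection, and write $\RN(V)=\RN(X,Y)V$, where $\{X,Y\}$ is an oriented orthonormal basis. Let $k(A,B)=\lb R(A,B)B,A\rb$ be the unnormalized sectional curvature of $M$.

Given $V,W\in\nu_p(\Soul)$ and a unit vector $X\in T_p\Soul$, extend $V$ and $W$ to parallel fields along the geodesic with initial velocity $X$, and set
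$$f(t)=\lb\RN(V(t)),W(t)\rb,\qquad \kappa(t)=k(V(t),W(t)).$$
The \emph{soul inequality} of~\cite{T} then reads
\begin{equation}\label{soulin}
(f')^2\leq\left(f^2+\tfrac23\kappa''\right)k_\Soul .
\end{equation}
In the notation of~\cite{T3}, $f'(0)=\lb(D_X\RN)(V),W\rb$ and $\kappa''(0)=(D_XD_Xk^f)(W,V)$.

\begin{definition}[\cite{T3}]
Call $V\neq0$ \emph{good} if \eqref{soulin} is strict at $t=0$ for every unit $X$ and every $W$ independent of $V$.
\end{definition}

A good vector points toward points of positive curvature on the small distance spheres about $\Soul$; see~\cite{T,T3}.

Let $S^3\subset\HH$ be the unit quaternions, let $S^1=\{e^{\ii t}\}$, and identify $\mm=\spn\{\jj,\kk\}$ with the tangent space of $S^2=S^1\bs S^3$ at $[1]$. Our goal is a new proof of the following result.

\begin{prop}[Tapp~\cite{T3}]\label{main}
The manifold $M=(S^1\bs S^3)\times\HH$ has a complete metric of nonnegative curvature, with the zero section $\Soul$ as its soul, for which the following hold. Here $q_0=([1],0)$, $X\in\mm=T_{q_0}\Soul$, $V\in\HH=\nu_{q_0}(\Soul)$ and $\gamma(t)=([e^{tX}],0)$.
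\begin{enumerate}
\item The points at distance $1$ from $\Soul$ form an isometric copy of Wilking's $S^2\times S^3$.
\item The formula $s\star([p],v)=([ps^{-1}],svs^{-1})$ defines an isometric action of $S^3$.
\item $k_\Soul=16$.
\item On constant sections, $\nabla_XV=\frac34XV-\frac14VX$. Together with $S^3$-invariance, this determines $\nabla$.
\item Parallel transport along $\gamma$ carries $V$ to
$$V(t)=e^{-3tX/4}\,V e^{tX/4}=e^{-tX}\star\left(e^{tX/4}\,Ve^{-3tX/4}\right).$$
\item $\RN(V)=\frac72V\ii-\frac{15}2\ii V$.
\item $(D_X\RN)(V)=\frac{15}8(X\ii-\ii X)V-\frac{21}8V(X\ii-\ii X)$.
\item The normal holonomy group is $SO(4)$.
\item $V$ is good exactly when $\lb V,1\rb\neq0$ and $\lb V,\ii\rb\neq0$.
\item For $X\neq0$, the orthogonal planes $\sigma_1=\spn\{1,X\}$ and $\sigma_2=\spn\{\ii,X\ii\}$ have parallel translates along $\gamma$ with $\RN(\sigma_1(t))\subset\sigma_2(t)$ for all $t$.
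\end{enumerate}
\end{prop}

The hardest part is (9). Its proof in~\cite{T3} passes through the $A$-tensor of the submersion which defines $M$, the curvature of the fibers, and the second derivative of that curvature. The difference between the two sides of \eqref{soulin} emerges as a quartic in eight variables, which is then written as a sum of squares by an argument credited to Munteanu.

We need none of these formulas. Equality in \eqref{soulin} means that a certain family of planes, at distance of order $\epsilon$ from the soul, has curvature $O(\epsilon^3)$. By O'Neill's inequality, the same is true of their lifts to a product of round spheres and a flat factor. This forces the quaternions $\im(W\overline V)$ and $\im(\overline VW)$ to be multiples of $X$, and (9) follows. The same condition governs the zero-curvature planes of Wilking's metric, which explains the agreement between the two loci noticed in~\cite{T3}. Parts (6), (7), (8) and (10) will all be read from one formula, \eqref{Rt}.

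The other theorem of~\cite{T3} concerns \emph{connection metrics}, those for which the projection onto the soul has totally geodesic fibers. It is the case $n=4$ of the next statement; for $n=3$, see~\cite{T2}.

\begin{prop}\label{conhol}
Given a nonnegatively curved connection metric on an $\R^n$-bundle over $S^2$, there are a positive function $F$ on $\Soul$ and a parallel skew-symmetric endomorphism $J$ of $\nu(\Soul)$ with $\RN=FJ$. The normal holonomy group is $\{e^{tJ}\}$, and so is contained in a maximal torus of $SO(n)$.
\end{prop}

Section~2 derives the soul inequality in the form we need, and Section~3 deduces Proposition~\ref{conhol}. Sections~4--6 prove Proposition~\ref{main}. We use freely the basic facts about Riemannian submersions~\cite{O,GW}. In particular, a geodesic which starts horizontally stays horizontal, and the curvature of a plane is at least that of its horizontal lift (\emph{O'Neill's inequality}). We also use the Ambrose--Singer theorem, that the holonomy algebra is spanned by the parallel translates of the curvature endomorphisms~\cite[II.8]{KN}. No result of~\cite{T3} is assumed.

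\section{The soul inequality as a discriminant}

Use the normal exponential map to identify a neighborhood of $\Soul$ with a neighborhood of the zero section of $\nu(\Soul)$. Then:
\begin{itemize}
\item[(P)] The bundle projection is a Riemannian submersion, and its horizontal distribution is that of $\nabla$.
\end{itemize}
Perelman proved this for every soul~\cite{P}. For the metric of Proposition~\ref{main}, we will see it directly.

The following expansion is a case of one in~\cite[Section 4]{T}. We include a short proof based on holonomy Jacobi fields (see~\cite{GW}).

\begin{lem}\label{expand}
Let $\{X,Y\}$ be an oriented orthonormal basis of $T_p\Soul$, and let $V,W\in\nu_p(\Soul)$. At the point $\epsilon V$, regard $X,Y$ as horizontal vectors and $W$ as a vertical vector. For each $s\in\R$,
$$k(X,W+\epsilon sY)=\epsilon^2Q(s)+O(\epsilon^3),$$
where $Q(s)=k_\Soul s^2-f's+\frac14f^2+\frac16\kappa''$, with coefficients evaluated at $t=0$.
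\end{lem}

\begin{proof}
Extend all four vectors to parallel fields along the geodesic of $\Soul$ in the direction $X$. By (P), $c(t)=\epsilon V(t)$ is a horizontal geodesic with velocity $X$. The geodesics $\epsilon V(t)+uW(t)$ show that $W$ is a Jacobi field along $c$. Let $g$ be the metric of $M$, and let primes denote derivatives along $c$. The error terms below are smooth in $(\epsilon,t)$, so they may be differentiated in $t$.

For any parallel normal field $U$, the Taylor expansion of $g$ in normal coordinates gives
\begin{equation}\label{taylor}
g(W,U)=\lb W,U\rb-\tfrac13\epsilon^2\lb R(W,V)V,U\rb+O(\epsilon^3).
\end{equation}
Now $g(W',U)$ is, up to sign, the second fundamental form of the fiber in the direction $X$. It is therefore symmetric in $W$ and $U$, and equals $\frac12g(W,U)'=O(\epsilon^2)$. Next, $g(W',X)=0$. Finally, $Y'=\frac12[X,Y]^{\mathrm{vert}}=-\frac\epsilon2\RN(V)$, so $g(W',Y)=-g(W,Y')=\frac\epsilon2f+O(\epsilon^3)$. Thus
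$$W'=\tfrac\epsilon2fY+O(\epsilon^2).$$
The Jacobi equation $R(W,X)X=-W''$ now yields
\begin{align*}
k(X,W)&=g(W',W')-\tfrac12g(W,W)''=\epsilon^2\left(\tfrac14f^2+\tfrac16\kappa''\right)+O(\epsilon^3),\\
g(R(W,X)X,Y)&=-g(W'',Y)=-\tfrac\epsilon2f'+O(\epsilon^2).
\end{align*}
Since $k(X,Y)=k_\Soul+O(\epsilon)$, the lemma follows by expanding $k(X,W+\epsilon sY)$.
\end{proof}

Nonnegative curvature makes $Q\geq0$, so the discriminant of $Q$ is nonpositive. This is precisely \eqref{soulin}. When $k_\Soul>0$, \emph{equality holds in \eqref{soulin} if and only if $Q$ has a real root.}

\section{Connection metrics}

\begin{proof}[Proof of Proposition~\ref{conhol}]
The soul is a closed manifold homotopy equivalent to $S^2$, hence a $2$-sphere. The fibers are totally geodesic, so $g(W,W)'=0$ in the preceding proof, and $\kappa$ is constant by \eqref{taylor}. Thus \eqref{soulin} becomes the following inequality, which goes back to~\cite{SW}:
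$$\lb(D_X\RN)(V),W\rb^2\leq k_\Soul\,\lb\RN(V),W\rb^2.$$
Summing over an orthonormal basis gives $|D_X\RN|^2\leq k_\Soul|\RN|^2$. By Gronwall's inequality, used as in~\cite{T2,T3}, $\RN$ vanishes everywhere or nowhere. In the first case take $J=0$ and $F=1$.

In the second case, the displayed inequality shows that each $W$ orthogonal to $\RN(V)$ is orthogonal to $(D_X\RN)(V)$. So $(D_X\RN)(V)$ is a multiple of $\RN(V)$ for every $V$. Hence $D_X\RN=T\circ\RN$, where $T$ is an endomorphism of the image of $\RN$ which preserves every line, and is therefore a scalar. Put $F=|\RN|$ and $J=\RN/F$. Then $D_XJ$ is both proportional and orthogonal to $J$, so $J$ is parallel.

By the Ambrose--Singer theorem the holonomy algebra is $\R J$. The holonomy group is connected because $\Soul$ is simply connected.
\end{proof}

For $n=4$, it follows that $\nu(\Soul)$ is an orthogonal sum of two parallel plane bundles whose curvatures are constant multiples of $F$. This recovers the proportionality statement of~\cite{T3} as well.

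\section{Wilking's metric and its extension}

We recall the construction from~\cite{W,T3}. Each $S^3$ has the unit round metric. Give $S^3\times S^3$ the metric of the quotient $(S^3)^3/S^3$ by diagonal right multiplication. Wilking's space is the Riemannian quotient
$$N=\Delta(S^3\times S^3)\bs\left((S^3\times S^3)\times(S^3\times S^3)\right)/(1\times S^1),$$
with $S^1$ embedded diagonally in $S^3\times S^3$. Taking all of the quotients at once, we obtain $N$ from $(S^3)^6$ by dividing by this action of $(S^3)^4\times S^1$:
\begin{multline}\label{action}
(g_1,g_2,h_1,h_2,z)\cdot(a,v,x,b,c,y)\\
=(g_1ah_1^{-1},\,g_2vh_1^{-1},\,xh_1^{-1},\,g_1bh_2^{-1},\,g_2ch_2^{-1},\,zyh_2^{-1}).
\end{multline}
Tapp's extension lets $v$ range over the flat space $\HH$. That is, $M$ is the quotient of $\overline M=S^3\times\HH\times(S^3)^4$ by the isometric action \eqref{action}.

The group $(S^3)^4$ acts freely, and each of its orbits contains exactly one point $(p,u,1,1,1,1)$, given by $p=yb^{-1}ax^{-1}$ and $u=yc^{-1}vx^{-1}$. The circle sends $(p,u)$ to $(zp,zu)$. So the whole action is free, and its quotient map is
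\begin{equation}\label{pi}
\pi=([p],p^{-1}u)=\left([yb^{-1}ax^{-1}],\,xa^{-1}bc^{-1}vx^{-1}\right)\in(S^1\bs S^3)\times\HH.
\end{equation}
The quotient metric is complete, and is nonnegatively curved by O'Neill's inequality. Let $\Soul$ be the zero section; we check in Lemma~\ref{soul} that it is the soul.

Since $\pi^{-1}(\Soul)=\{v=0\}$, the distance to $\Soul$ is $|v|$. The distance sphere of radius $1$ is thus the Riemannian quotient of $\{|v|=1\}=(S^3)^6$, which proves (1). The isometries $x\mapsto sx$ of $\overline M$ commute with \eqref{action}, and by \eqref{pi} they induce the action in (2).

From now on, ``horizontal'' refers to $\pi$ unless we say otherwise, and $|\cdot|$ is the norm of $\HH$. We need the horizontal space only at the points $\overline q_V=(1,V,1,1,1,1)$, which lie over $([1],V)$.

\begin{lem}\label{hor}
The horizontal vectors at $\overline q_V$ are
$$H_V(\mu,U)=(\mu-\lambda,\;U,\;\lambda-\rho-\mu,\;\lambda-\mu,\;-\lambda,\;\mu),\qquad\mu\in\mm,\ U\in\HH,$$
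where $\lambda=\im(U\overline V)$ and $\rho=\im(\overline VU)$.
\end{lem}

\begin{proof}
For imaginary $Z$ we have $\lb U,ZV\rb=\lb\lambda,Z\rb$ and $\lb U,VZ\rb=\lb\rho,Z\rb$. So a tangent vector $(\dot a,U,\dot x,\dot b,\dot c,\dot y)$ is orthogonal to the orbits of the five factors in \eqref{action} exactly when
$$\dot a+\dot b=0,\quad\lambda+\dot c=0,\quad\dot a+\rho+\dot x=0,\quad\dot b+\dot c+\dot y=0,\quad\dot y\in\mm.$$
Set $\mu=\dot y$ and solve.
\end{proof}

\section{The normal connection}

\begin{proof}[Proof of (3), (4), (5) and (P)]
At $\overline q_0$ we have $H_0(\mu,U)=(\mu,U,-\mu,-\mu,0,\mu)$, and $d\pi$ sends this vector to $(4\mu,U)$. Hence $\nu_{q_0}(\Soul)$ is $\HH$ with its usual inner product, and $X\in\mm$ has length $|X|/2$ in $M$. By (2), the metric of $\Soul$ is $\frac14$ times the standard metric of $S^1\bs S^3$, whose curvature is $4$. This proves (3). The lines $t\mapsto\overline q_{tV}$ are horizontal geodesics, so $\exp_{q_0}(V)=([1],V)$. By (2) again, the normal exponential map is the identity in our trivialization.

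Next consider the geodesics
\begin{equation}\label{geod}
\overline c_V(t)=\left(e^{tX/4},\,V,\,e^{-tX/4},\,e^{-tX/4},\,1,\,e^{tX/4}\right),
\end{equation}
of which $\overline c_0$ appears in~\cite{T3}. They start with velocity $H_V(X/4,0)$, so they are horizontal, and
$$\pi(\overline c_V(t))=([e^{tX}],V(t)),\qquad V(t)=e^{-3tX/4}\,Ve^{tX/4}.$$
Taking $V=0$ shows that $\Soul$ is totally geodesic. The field $(0,V,0,0,0,0)$ along $\overline c_0$ is parallel, and it is horizontal because the orbits through $\overline c_0$ lie in $\{v=0\}$. Its projection $V(t)$ is therefore parallel, which proves (5). Differentiating at $t=0$ gives the formula in (4). An invariant connection is determined by its value at $q_0$, since $S^3$ is transitive on $\Soul$.

Finally, $H_V(X/4,0)$ has length $|X|/2$ and is orthogonal to the factor $\HH$, which $\pi$ maps diffeomorphically onto the fiber $\{[1]\}\times\HH$. So the curve $([e^{tX}],V(t))$ leaves this fiber orthogonally, with the same speed as $\gamma$. By (2), this proves (P).
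\end{proof}

\begin{proof}[Proof of (6), (7), (8) and (10)]
For $A,B\in\im\HH$, let $(A,B)$ denote the map $V\mapsto AV-VB$. This identifies the Lie algebras $\im\HH\oplus\im\HH$ and $\mathfrak{so}(4)$.

We use the standard method for invariant connections~\cite[II.11]{KN}. Pull $\nu(\Soul)$ back to $S^3$. The sections $E_V(p)=p^{-1}Vp$ and the vector fields $p\mapsto Zp$, for $Z\in\im\HH$, are invariant under the action (2). Hence $\nabla_ZE_V=E_{\Lambda_ZV}$ for some linear map $\Lambda_Z$. Evaluating at $p=1$ with the help of (4), we find
$$\Lambda_\ii=-(\ii,\ii),\qquad\Lambda_X=-\left(\tfrac14X,\tfrac34X\right)\quad\text{for }X\in\mm.$$
The bracket of the fields $\jj p$ and $\kk p$ is $-2\ii p$. Using the oriented orthonormal basis $\{2\jj,2\kk\}$, we obtain (6):
$$\RN=4\left([\Lambda_\jj,\Lambda_\kk]+2\Lambda_\ii\right)=\left(\tfrac12\ii,\tfrac92\ii\right)-(8\ii,8\ii)=-\left(\tfrac{15}2\ii,\tfrac72\ii\right).$$

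By (5), parallel transport along $\gamma$ is the map $\Phi_t(V)=e^{tX/4}\,Ve^{-3tX/4}$ followed by the action of $e^{-tX}$. Since $X$ anticommutes with $\ii$, the curvature at $\gamma(t)$, transported back to $q_0$, is
\begin{equation}\label{Rt}
R_t=\Phi_t^{-1}\RN\Phi_t=-\left(\tfrac{15}2e^{-tX/2}\,\ii,\;\tfrac72e^{-3tX/2}\,\ii\right).
\end{equation}
Its derivative at $t=0$ is $\left(\frac{15}4X\ii,\frac{21}4X\ii\right)$, which is (7). Both entries of \eqref{Rt} lie in $\sigma_2$, and $\sigma_1\sigma_2=\sigma_2\sigma_1=\sigma_2$, which gives (10). The two entries rotate with different frequencies, so the span of the $R_t$ contains $(\ii,0)$, $(X\ii,0)$, $(0,\ii)$ and $(0,X\ii)$. Taking $X=\jj$ and $X=\kk$ shows that the holonomy algebra is $\mathfrak{so}(4)$. The holonomy group is connected, so (8) follows.
\end{proof}

\begin{lem}\label{soul}
Every soul of $M$ equals $\Soul$.
\end{lem}

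\begin{proof}
A soul $S$ is closed, totally geodesic and homotopy equivalent to $M$; in particular it is a surface. Along a horizontal lift of a geodesic of $S$, the coordinate $v$ is affine and bounded, hence constant. Up to the action (2), the geodesic is therefore the projection of one of the curves \eqref{geod}. So the tangent planes of $S$ are the horizontal planes of $\nabla$, and $S$ is invariant under parallel transport. By (8), the holonomy orbit of a nonzero vector is a $3$-sphere, which $S$ cannot contain. Thus $S=\Soul$.
\end{proof}

\section{Equality in the soul inequality}

It remains to prove (9). Fix $X\in\mm$ with $|X|=1$, so that $2X$ is a unit tangent vector of $\Soul$. The planes $\sigma_1$ and $\sigma_2$ of (10) consist of the quaternions which commute and anticommute with $X$, respectively.

\begin{lem}\label{quat}
Let $V,W\in\HH$ be orthonormal. The imaginary quaternions $\lambda=W\overline V$ and $\rho=\overline VW$ both lie in $\R X$ if and only if $\spn\{V,W\}$ is $\sigma_1$ or $\sigma_2$.
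\end{lem}

\begin{proof}
The first condition says that $W=\pm XV$ and $W=\pm VX$, with independent signs. Equivalently, $V\in\sigma_1\cup\sigma_2$ and $W=\pm XV$. Left multiplication by $X$ rotates each $\sigma_i$ by a right angle, so this is the second condition.
\end{proof}

\begin{prop}\label{equality}
Let $V,W\in\nu_{q_0}(\Soul)$ be independent. Equality holds in \eqref{soulin} for the direction $2X$ at $t=0$ if and only if $\spn\{V,W\}$ is $\sigma_1$ or $\sigma_2$.
\end{prop}

\begin{proof}
Both sides of \eqref{soulin} are quadratic in $V\wedge W$, so we may take $V,W$ orthonormal. Let $\lambda,\rho$ be as in Lemma~\ref{quat}, and let $\{2X,2Y\}$ be an oriented orthonormal basis of $T_{q_0}\Soul$.

Suppose that equality holds, and let $s$ be a real root of $Q$. We lift the two vectors of Lemma~\ref{expand} horizontally to $\overline q_{\epsilon V}$. By \eqref{geod}, the lift of $2X$ is
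$$\tfrac12(X,\,0,\,-X,\,-X,\,0,\,X).$$
The lift of $W+2\epsilon sY$ depends smoothly on $\epsilon$, and equals $H_0(0,W)$ when $\epsilon=0$. So it has the form $H_{\epsilon V}\left(\epsilon\mu+O(\epsilon^2),\,W+O(\epsilon)\right)$ for some $\mu\in\mm$, whose value will not matter. By Lemma~\ref{hor}, its components in the five spherical factors are
$$\epsilon\,(\mu-\lambda,\;\lambda-\rho-\mu,\;\lambda-\mu,\;-\lambda,\;\mu)+O(\epsilon^2).$$
The unnormalized curvature of two vectors $A,B$ in $\overline M$ is the sum of $|A_m\wedge B_m|^2$ over these five factors. Divide O'Neill's inequality by $\epsilon^2$ and let $\epsilon\to0$ to obtain
$$0=4Q(s)\geq2\,|X\wedge(\mu-\lambda)|^2+|X\wedge(\lambda-\rho-\mu)|^2+|X\wedge\mu|^2.$$
Thus $\mu$, $\lambda$ and $\rho$ are multiples of $X$, and Lemma~\ref{quat} applies.

Conversely, suppose that $\spn\{V,W\}=\sigma_i$. As observed in~\cite{T3}, all terms of \eqref{soulin} then vanish. Indeed, \eqref{Rt} shows that $R_t(\sigma_i)\perp\sigma_i$, so $f\equiv0$. Also $\Phi_t(\sigma_i)=\sigma_i$, so the parallel translates of $\sigma_i$ are images of $\sigma_i$ under isometries of $M$, and $\kappa$ is constant.
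\end{proof}

By Proposition~\ref{equality}, a vector fails to be good exactly when it lies in $\sigma_1\cup\sigma_2$ for some $X$. As $X$ varies, the planes $\sigma_1$ fill the hyperplane $\ii^\perp$, and the planes $\sigma_2$ fill the hyperplane $1^\perp$. This proves (9), and completes the proof of Proposition~\ref{main}.

We close with the comparison between good vectors and points of positive curvature, which~\cite{T3} obtains by quoting Wilking's description of the latter. The argument above gives it directly.

\begin{cor}[\cite{W,T3}]
A unit vector $V\in\nu_{q_0}(\Soul)$ is good if and only if $N$ has positive curvature at $([1],V)$.
\end{cor}

\begin{proof}
Suppose that $N$ has a zero-curvature plane at this point. Its horizontal lift to $(S^3)^6$ consists of vectors $H_V(\mu,U)$ with $U\perp V$. By O'Neill's inequality, its projection to each factor has dimension at most $1$. The last two entries, $-\lambda$ and $\mu$, determine such a vector, so the lift has a basis $H_V(X,0)$, $H_V(0,W)$ with $|X|=|W|=1$. The first and third entries then show that $W\overline V$ and $\overline VW$ lie in $\R X$. By Lemma~\ref{quat}, $V$ is not good.

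Conversely, suppose that $V\in\sigma_i$ for some $X$. Conjugate all six coordinates by $X$, and if $i=2$ also change the sign of $v$. Since $X$ normalizes $S^1$, this induces the isometry $([p],U)\mapsto([XpX^{-1}],\pm XUX^{-1})$ of $N$. Its fixed point set is the torus $\{([e^{tX}],U)\mid t\in\R,\ U\in\sigma_i,\ |U|=1\}$, which contains $([1],V)$. This torus is totally geodesic, hence nonnegatively curved, hence flat by the Gauss--Bonnet theorem.
\end{proof}

\end{document}
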